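# A short proof that Bousfield localizations and analytic rings form presentable categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ong and Ribeiro proved that Bousfield localizations of $\kappa$-presentable $\infty$-categories form a $\kappa$-presentable category. They also gave an accessibility bound for the localizations with colimit-preserving right adjoint, and deduced that light analytic rings form a $(2^{\aleph_0})^+$-presentable category. We give a simpler proof of all three theorems, with the same cardinals. It rests on one factorization criterion for $\kappa$-compact objects and a Löwenheim–Skolem argument. It also extends the theorem on analytic rings beyond the light setting.

## 1. Introduction

"Category" means $\infty$-category, and $\kappa$ is an uncountable regular cardinal. We write $C^\kappa$ for the $\kappa$-compact objects of $C$. The category $\mathrm{Pr}_\kappa$ consists of the $\kappa$-presentable categories and the functors preserving colimits and $\kappa$-compact objects. A *localization* is a morphism of $\mathrm{Pr}_\kappa$ with fully faithful right adjoint.

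Let $\mathcal P_0$ be either $\mathrm{Pr}_\kappa$ or $\mathrm{CAlg}(\mathrm{Pr}_\kappa)$. Fix $V\in\mathcal P_0$ and put $\mathcal P=(\mathcal P_0)_{V/}$. We study the full subcategories
$$\overline{\mathrm{Loc}}(\mathcal P)\subseteq\mathrm{Loc}(\mathcal P)\subseteq\mathrm{Fun}(\Delta^1,\mathcal P).$$
Here $\mathrm{Loc}(\mathcal P)$ consists of the localizations, and $\overline{\mathrm{Loc}}(\mathcal P)$ of those whose right adjoint preserves colimits.

**Theorem A.** *The category $\mathrm{Loc}(\mathcal P)$ is $\kappa$-presentable. Its inclusion into $\mathrm{Fun}(\Delta^1,\mathcal P)$ preserves colimits and $\kappa$-compact objects.*

The condition $\operatorname{ecf}(\mu)\ge\kappa$ below means that a product of fewer than $\kappa$ sets of size $<\mu$ has size $<\mu$.

**Theorem B.** *Let $\mu>\kappa$ be regular with $\operatorname{ecf}(\mu)\geq\kappa$, and let $V$ be $\mu$-compact in $\mathcal P_0$. Then $\overline{\mathrm{Loc}}(\mathcal P)$ is $\mu$-accessible. It is closed under $\kappa$-filtered colimits in $\mathrm{Loc}(\mathcal P)$, and its inclusion preserves $\mu$-compact objects.*

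**Theorem C.** *Let $\lambda$ be an uncountable cardinal and $\mu=((2^{<\lambda})^{\aleph_0})^+$. The categories $\mathrm{PAnRing}_\lambda$ and $\mathrm{AnRing}_\lambda$ of $\lambda$-light pre-analytic and analytic rings are $\mu$-presentable. The second is closed under limits in the first.*

The light case is $\lambda=\aleph_1$, where $\mu=(2^{\aleph_0})^+$.

### Previous work

Clausen and Scholze announced the presentability of analytic rings in [CS]. Rodríguez Camargo noted the lack of a known proof [RC, §1.2]. Theorems A, B and C are due to Ong and Ribeiro [OR], except that they treat $\mathrm{AnRing}_\lambda$ only for $\lambda=\aleph_1$. They credit Kipp [K] with the idea of studying analytic rings through a category of localizations, and we use this idea too.

Ben-Bassat, Hekking and Kelly [BHK, §1.10] prove presentability, without an explicit cardinal, for their $\kappa$-bounded analytic algebras. Their complete modules need not be closed under colimits, and this closure condition is the main difficulty in Theorems B and C. To my knowledge, [OR] contains the only previous proof of these theorems.

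### What is new

Let $L$ be a localization, viewed as an endofunctor. Its right adjoint preserves colimits exactly when $L$ preserves colimit cocones. For analytic rings one also asks that $L$ preserve connective objects. Both conditions say that $L$ preserves a subcategory generated by $\kappa$-compact objects.

Lemma 3 shows that any such condition has the form "every arrow of a certain kind between $\kappa$-compact objects can be continued by another". A condition of this form involves only equivalence classes of small diagrams, so a counting argument handles it. As a result, the following ingredients of [OR] are no longer needed.

- **For Theorem A:** the pushout criterion for localizations, the theorem on pullbacks in $\mathrm{Pr}_\kappa$, and the separate monoidal argument.
- **For Theorem B:** the construction and analysis of the coherent obstruction functor $Q_\kappa$, the theorem on pullbacks of $\mu$-accessible categories, and the 2-functoriality of the tensor product.
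- **For Theorem C:** the comparison with a connective variant of pre-analytic rings, the theorem that analytic structures are determined by their hearts, and the theorem that pre-analytic rings can be completed.

Avoiding completion also gives the statement about $\mathrm{AnRing}_\lambda$ for $\lambda>\aleph_1$, which is not in [OR].

The size estimates in Lemmas 5, 6 and 8 are not new and have counterparts in [OR]. We prove them here. No result of [OR] is used.

## 2. Standard facts

Below, $\nu\ge\kappa$ is a regular cardinal. Full subcategories are closed under equivalence.

**(F1) Generators.** Let $E$ be locally small and cocomplete, and let $G$ be a set of $\nu$-compact objects that detects equivalences. Then $E$ is $\nu$-presentable, and $E^\nu$ is the closure of $G$ under $\nu$-small colimits and retracts [HTT, 5.3.5.11, 5.4.2.4, 5.5.1.9, 5.5.2.9]. In particular, objects and morphisms of $\mathrm{Pr}_\kappa$ also lie in $\mathrm{Pr}_\nu$, and likewise for commutative algebras.

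**(F2) Diagrams.** If $I$ is a $\kappa$-small poset and $C\in\mathrm{Pr}_\kappa$, then $\mathrm{Fun}(I,C)$ is $\kappa$-presentable and $\mathrm{Fun}(I,C)^\kappa=\mathrm{Fun}(I,C^\kappa)$. This follows from [HTT, 5.3.4.13] and (F1), applied to the left Kan extensions of $\kappa$-compact objects from single vertices.

**(F3) Cofinality.** If $E$ is $\nu$-presentable and $M\in E$, then $(E^\nu)_{/M}$ has $\nu$-small colimits, is $\nu$-filtered, and has colimit $M$ in $E$.

If $J$ is $\nu$-filtered, each $J_{j/}$ is $\nu$-filtered and cofinal over $J$. The same holds for any full subcategory $J_0\subseteq J$ such that every object of $J$ maps to an object of $J_0$. Both statements follow from [HTT, 4.1.3.1].

**(F4) Filtered colimits of categories.** The category $\mathrm{Pr}_\kappa$ is itself an object of $\mathrm{CAlg}(\mathrm{Pr}_\kappa)$. The functor $C\mapsto C^\kappa$ identifies it with the category of small categories with $\kappa$-small colimits and functors preserving these. As a functor to $\mathrm{Cat}$, it preserves $\kappa$-filtered colimits [HTT, 5.5.7.8–11], [A, 2.3, 2.5].

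The forgetful functor $\mathcal P\to\mathrm{Pr}_\kappa$ is a conservative right adjoint preserving filtered colimits [HA, 3.2.3.2]. So $\mathcal P$ is $\kappa$-presentable by (F1). Moreover, if $C=\operatorname{colim}C_i$ is a $\nu$-filtered colimit in $\mathcal P$, then:

- every $\nu$-small diagram in $C^\kappa$ comes from some $C_i^\kappa$;
- two $\nu$-small diagrams in $C_i^\kappa$ that become equivalent in $C$ do so at some stage;
- fewer than $\nu$ arrows of $C_i^\kappa$ that become invertible in $C$ do so at a common stage.

**(F5) Inverting arrows.** Let $C\in\mathcal P$, and let $S$ be a set of arrows of $C^\kappa$. There is a localization $C\to C[S^{-1}]$ in $\mathcal P$ such that, for every $E\in\mathcal P$,
$$\mathrm{Map}_{\mathcal P}(C[S^{-1}],E)\longrightarrow\mathrm{Map}_{\mathcal P}(C,E)$$
is the inclusion of the components that invert $S$. The category $C[S^{-1}]$ consists of the $S$-local objects, or of the $(S\otimes C^\kappa)$-local objects in the monoidal case [HTT, 5.5.4.15, 5.5.4.20, 5.5.7.3], [HA, 2.2.1.9, 4.1.7.4].

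By (F4), if $C$ is $\nu$-compact in $\mathcal P$ and $|S|<\nu$, then $C[S^{-1}]$ is $\nu$-compact.

The last two facts are needed only for Theorem C.

**(F6) Reflection theorem.** Let $D$ be a full subcategory of a $\nu$-presentable category, closed under limits and $\nu$-filtered colimits. Then $D$ is $\nu$-presentable, and its inclusion has a left adjoint lying in $\mathrm{Pr}_\nu$ [RS, 1.1], [HTT, 5.5.7.3].

**(F7) Modules.** For $E\in\mathrm{CAlg}(\mathrm{Pr}_\kappa)$, the functor $R\mapsto\mathrm{Mod}_R(E)$ from $\mathrm{CAlg}(E)$ to $\mathrm{CAlg}(\mathrm{Pr}_\kappa)_{E/}$ lies in $\mathrm{Pr}_\kappa$ [HA, 4.8.5.21], [A, 2.11].

## 3. The criterion

Let $L\colon C\to D$ be a localization. We view $D$ as a full subcategory of $C$, and $L$ also as an endofunctor of $C$. This endofunctor preserves $\kappa$-filtered colimits [HTT, 5.5.7.2]. Let $S_L$ be the set of arrows of $C^\kappa$ that $L$ inverts.

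Call a full subcategory $U\subseteq C$ *$\kappa$-generated* if it is the closure under colimits of a set of objects of $C^\kappa$. By (F1), $U$ is then $\kappa$-presentable and $U^\kappa=U\cap C^\kappa$.

**Lemma 1.** *Let $U\subseteq C$ be $\kappa$-generated, and let $M\in U\cap D$ be $\kappa$-compact in $D$. Every map $Y\to M$ with $Y\in C^\kappa$ factors as $Y\to Z\to M$, where $Z\in U^\kappa$ and $L$ inverts $Z\to M$.*

*Proof.* Let $J=(U^\kappa)_{/M}$. Then $M=\operatorname{colim}_{Y'\in J}Y'$ in $C$, so the given map factors through some $Y_0\in J$. Applying $L$ gives $M=\operatorname{colim}_{Y'\in J}LY'$ in $D$.

Suppose $Y_n\in J$ has been chosen. In the coslice $D_{LY_n/}$, the object $M$ is $\kappa$-compact, because $M$ and $LY_n$ are $\kappa$-compact in $D$. It is also the colimit of the $LY'$ over $J_{Y_n/}$. So there is a map $Y_n\to Y_{n+1}$ in $J$ such that $\mathrm{id}_M$ factors through $LY_{n+1}$ under $LY_n$.

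Put $Z=\operatorname{colim}_nY_n$. It lies in $J$ because $\kappa$ is uncountable. The sequence $(LY_n)$ refines to
$$LY_0\to M\to LY_1\to M\to LY_2\to\cdots,$$
where each composite $M\to M$ is homotopic to the identity. Hence $M\to LY_1\to LZ$ is an equivalence, and so is its left inverse $LZ\to M$. ∎

For $X\in C^\kappa$, let $J_X$ be the category of factorizations $X\to Y\to LX$ of the unit with $Y\in C^\kappa$. By (F3), it is $\kappa$-filtered and $\operatorname{colim}_{J_X}Y=LX$. Lemma 1, with $U=C$ and $M=LX$, gives:

> (†) Every object of $J_X$ maps to one for which $X\to Y$ lies in $S_L$.

For ordinary categories, the next lemma is a theorem of Hébert and Rosický [HR].

**Lemma 2.** *The category $D$ consists of the $S_L$-local objects. If $L$ is a morphism of $\mathcal P$, then $D\simeq C[S_L^{-1}]$ in $\mathcal P_{C/}$.*

*Proof.* Objects of $D$ are $S_L$-local. Conversely, let $N$ be $S_L$-local. By (†) and (F3), for $X\in C^\kappa$ the unit $X\to LX$ is a filtered colimit of arrows of $S_L$. So $N$ is local for it. Passing to $\kappa$-filtered colimits, $N$ is local for the unit of every $X\in C$. Taking $X=N$ shows that $N$ is a retract of $LN$, so $N\in D$.

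The second claim follows from (F5). In the monoidal case, note that $S_L$ is already stable under tensoring with $C^\kappa$. ∎

**Lemma 3 (the criterion).** *For a $\kappa$-generated subcategory $U\subseteq C$, the following are equivalent.*

1. *$L(U)\subseteq U$.*
2. *For every $X\to Y$ in $S_L$ with $X\in U$, there is an arrow $Y\to Z$ in $S_L$ with $Z\in U$.*

*Proof.* Assume (1), and let $X\to Y$ be as in (2). Then $LY\simeq LX$ lies in $U$. Lemma 1, applied to the unit $Y\to LY$, gives the required arrow $Y\to Z$.

Assume (2), and let $X\in U^\kappa$. By (†), each object of $J_X$ maps to one with $X\to Y$ in $S_L$. Choose $Y\to Z$ as in (2). Since $LX$ is local, $Y\to LX$ extends over $Z$. By (F3), the factorizations through objects of $U$ are therefore cofinal in $J_X$, so $LX\in U$. Every object of $U$ is a $\kappa$-filtered colimit of objects of $U^\kappa$, so (1) follows. ∎

## 4. Proof of Theorem A

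For use in Theorem C, we let the source of the localization depend on a parameter. Fix a morphism $\mathcal B\to\mathcal P$ in $\mathrm{Pr}_\kappa$, written $b\mapsto C_b$ on objects and $f\mapsto f_!$ on arrows. Using the source functor $\mathrm{Loc}(\mathcal P)\to\mathcal P$, put
$$\mathcal L=\mathcal B\times_{\mathcal P}\mathrm{Loc}(\mathcal P).$$
An object $x\in\mathcal L$ consists of $b_x\in\mathcal B$ and a localization $L_x\colon C_x\to D_x$ in $\mathcal P$, where $C_x=C_{b_x}$. Write $S_x=S_{L_x}$.

For a set $S$ of arrows of $C_b^\kappa$, let $[b,S]$ denote the object $(b,\,C_b\to C_b[S^{-1}])$. Lemma 2 says that $x\simeq[b_x,S_x]$. By (F5),
$$\mathrm{Map}_{\mathcal L}([b,S],y)=\{f\in\mathrm{Map}_{\mathcal B}(b,b_y): f_!S\subseteq S_y\}, \tag{$*$}$$
where the right side is a union of components.

**Proposition 4.** *The category $\mathcal L$ is $\kappa$-presentable. The functors $x\mapsto b_x$ and $x\mapsto D_x$, to $\mathcal B$ and $\mathcal P$, preserve colimits and $\kappa$-compact objects. Colimits are given by*
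$$\operatorname{colim}_i x_i=\Big[b,\ \bigcup_i f_{i!}S_{x_i}\Big],$$
*where $b=\operatorname{colim}_i b_{x_i}$ and the $f_i\colon b_{x_i}\to b$ are the structure maps.*

*Proof.* In $\mathcal B\times_{\mathcal P}\mathrm{Fun}(\Delta^1,\mathcal P)$, the colimit of the $x_i$ is $(b,\,C_b\to\operatorname{colim}D_{x_i})$. By Lemma 2 and (F5), maps out of $\operatorname{colim}D_{x_i}$ are the maps out of $C_b=\operatorname{colim}C_{x_i}$ that invert every $f_{i!}S_{x_i}$. This proves all the claims about colimits.

Let $G$ consist of the $[b,S]$ with $b\in\mathcal B^\kappa$ and $|S|\le1$. For these, $b$, $C_b$ and $C_b[S^{-1}]$ are $\kappa$-compact, the last by (F5). Since
$$\mathrm{Map}(x,y)=\mathrm{Map}(b_x,b_y)\times_{\mathrm{Map}(C_x,D_y)}\mathrm{Map}(D_x,D_y),$$
the objects of $G$ are $\kappa$-compact in $\mathcal L$. By (F1), it remains to show that they detect equivalences.

Suppose $x\to y$ induces an equivalence on maps out of every object of $G$. Taking $S=\emptyset$ shows that $b_x\to b_y$ is an equivalence. Identify these two objects, so that $S_x\subseteq S_y$.

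Let $s\in S_y$. By (F4), $s\simeq f_!s_0$ for some $f\colon b\to b_x$ with $b\in\mathcal B^\kappa$ and some arrow $s_0$ of $C_b^\kappa$. By $(*)$, $f$ defines a map $[b,\{s_0\}]\to y$. This map lifts to $x$, which means that $s\in S_x$. So $S_x=S_y$, and $x\to y$ is an equivalence. ∎

Taking $\mathcal B=\mathcal P$ and using (F2) proves **Theorem A**. ∎

## 5. Proof of Theorem B

In this section $\mu$ and $V$ are as in Theorem B. Let $\mathcal K$ consist of the span $\bullet\leftarrow\bullet\to\bullet$ and one discrete poset of each cardinality $<\kappa$. Then $|\mathcal K|\le\kappa$. Existence and preservation of $\kappa$-small colimits can be checked on these shapes [HTT, 4.4.2.6–7].

### Size estimates

The first lemma is folklore. The second uses Lurie's argument from [HA, 4.8.4.2], whose relevance is pointed out in [OR, §3].

**Lemma 5.** *Let $\nu$ be uncountable and regular, and let $E\in\mathrm{CAlg}(\mathrm{Pr}_\nu)$. A commutative algebra in $E$ is $\nu$-compact if and only if its underlying object is.*

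*Proof.* For $X\in E^\nu$, the free algebra $\coprod_n(X^{\otimes n})_{h\Sigma_n}$ is $\nu$-compact both as an algebra and as an object. An algebra with $\nu$-compact underlying object is a countable colimit of such free algebras, by its bar resolution. So it is $\nu$-compact.

Conversely, consider the algebras with $\nu$-compact underlying object. They are closed under retracts, finite coproducts (which are tensor products), and $\nu$-small sifted colimits (which are computed in $E$). Hence they are closed under $\nu$-small coproducts and pushouts. They include the free algebras above, so by (F1) they include all $\nu$-compact algebras. ∎

**Lemma 6.** *Let $C$ be $\mu$-compact in $\mathcal P$, and let $I$ be a $\kappa$-small poset. Up to equivalence, there are fewer than $\mu$ diagrams $I\to C^\kappa$.*

*Proof.* By (F1), $C$ is built from objects $V\sqcup X$, with $X\in\mathcal P_0^\kappa$, by retracts and $\mu$-small colimits under $V$. Since $V$ is $\mu$-compact, $C$ is $\mu$-compact in $\mathcal P_0$. It is therefore $\mu$-compact in $\mathrm{Pr}_\kappa$, by Lemma 5 in the monoidal case.

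Model $C^\kappa$ by a small quasi-category $c$. Call a simplicial subset $c'\subseteq c$ *closed* if the following hold for all $K\in\mathcal K$.

- Every inner horn in $c'$ has a filler in $c'$.
- Every map $K\to c'$ extends to a map $K^\triangleright\to c'$ that is a colimit cocone in $c$.
- For $n\geq1$, every map $K\star\partial\Delta^n\to c'$ whose restriction to $K\star\{0\}$ is a colimit cocone in $c$ extends to $K\star\Delta^n\to c'$.

A closed subset is a quasi-category with $\kappa$-small colimits. Inclusions of closed subsets preserve these colimits.

All the required extensions exist in $c$. There are at most $\kappa$ shapes, each with fewer than $\kappa$ simplices. Since $\operatorname{ecf}(\mu)\ge\kappa$, a $\mu$-small subset calls for fewer than $\mu$ extensions. Adjoin them, and repeat $\kappa$ times. As $\kappa<\mu$ and both are regular, the result is closed and $\mu$-small.

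Thus $c$ is the $\mu$-filtered union of its $\mu$-small closed subsets. By (F4) and the $\mu$-compactness of $C$, the category $c$ is a retract of one of them. That subset receives fewer than $\mu$ maps from $I$. ∎

### The Löwenheim–Skolem argument

Keep $\mathcal B$ and $\mathcal L$ as in §4. A *test* consists of a $\kappa$-small poset $I$ and, for each $b\in\mathcal B$, a $\kappa$-generated subcategory $U_b\subseteq\mathrm{Fun}(I,C_b)$, subject to two conditions.

- **(T1)** For every $f\colon b\to b'$, we have $f_!U_b\subseteq U_{b'}$.
- **(T2)** Let $b=\operatorname{colim}b_i$ be a $\kappa$-filtered colimit. If a diagram $I\to C_{b_i}^\kappa$ is carried into $U_b$, then it is carried into $U_{b_j}$ for some $i\to j$.

An object $x\in\mathcal L$ *passes* the test if the endofunctor $L_x$, applied pointwise, preserves $U_{b_x}$. The following proof is the classical closing-off argument, familiar from injectivity classes [AR, Ch. 4].

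**Proposition 7.** *Given fewer than $\mu$ tests, let $\mathcal G\subseteq\mathcal L$ be the full subcategory of objects passing all of them. Then $\mathcal G$ is closed under $\kappa$-filtered colimits and is $\mu$-accessible. Its inclusion preserves $\mu$-compact objects.*

*Proof.* A *problem over $x$* is one of the tests together with an arrow $X\to Y$ of $\mathrm{Fun}(I,C_x^\kappa)$ that lies pointwise in $S_x$ and has $X\in U_{b_x}$. It is *solved* if there is an arrow $Y\to Z$ that lies pointwise in $S_x$ and has $Z\in U_{b_x}$.

By (F2), we may apply Lemma 3 to $\mathrm{Fun}(I,C_x)\to\mathrm{Fun}(I,D_x)$. It shows that $x\in\mathcal G$ if and only if all problems over $x$ are solved.

By $(*)$ and (T1), morphisms of $\mathcal L$ carry problems to problems, and solved problems to solved problems. For a $\kappa$-filtered colimit $x=\operatorname{colim}x_i$, we also have:

- **(a)** Every problem over $x$ comes from a problem over some $x_i$.
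- **(b)** A problem over $x_i$ that is solved over $x$ is solved over some later $x_j$.

Indeed, $C_x=\operatorname{colim}C_{x_i}$ and $D_x=\operatorname{colim}D_{x_i}$ by Proposition 4. By (F4), the relevant arrow $X\to Y$ or $Y\to Z$ exists at some stage. Its fewer than $\kappa$ components then become invertible in some $D_{x_j}$. By (T2), the object $X$ or $Z$ lies in the required subcategory at a further stage.

By (a), $\mathcal G$ is closed under $\kappa$-filtered colimits.

Now let $y\in\mathcal G$ and $J=(\mathcal L^\mu)_{/y}$. For $x\in J$, the object $C_x$ is $\mu$-compact in $\mathcal P$, by Proposition 4 and (F1). By Lemma 6, applied to the posets $I\times\Delta^1$, there are fewer than $\mu$ problems over $x$ up to equivalence. All of them are solved over $y=\operatorname{colim}J$. Since $J$ is $\mu$-filtered, (b) gives one map $x\to x^+$ in $J$ such that all of them are solved over $x^+$.

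Define a chain $(x_\alpha)_{\alpha\le\kappa}$ in $J$ by $x_0=x$ and $x_{\alpha+1}=x_\alpha^+$, taking colimits at limit ordinals. This is possible because $\kappa<\mu$. By (a), each problem over $x_\kappa$ comes from some $x_\alpha$ with $\alpha<\kappa$, and it is solved over $x_{\alpha+1}$. Hence $x_\kappa\in\mathcal G$.

By (F3), $y$ is therefore a $\mu$-filtered colimit of objects of $\mathcal G\cap\mathcal L^\mu$. This category is essentially small, and its objects are $\mu$-compact in $\mathcal G$. So $\mathcal G$ is $\mu$-accessible. If $y$ is $\mu$-compact in $\mathcal G$, it is a retract of one of these objects, so it is $\mu$-compact in $\mathcal L$. ∎

**Proof of Theorem B.** For $K\in\mathcal K$, define the *colimit test* as follows. Take $I=K^\triangleright$, and let $U_b$ consist of the colimit cocones.

This subcategory is the image of the fully faithful left Kan extension $\mathrm{Fun}(K,C_b)\to\mathrm{Fun}(K^\triangleright,C_b)$. That functor preserves colimits and, by (F2), $\kappa$-compact objects. So $U_b$ is $\kappa$-generated. Condition (T1) holds because $f_!$ preserves colimits. A cocone in $C_b^\kappa$ is a colimit cocone exactly when one comparison arrow of $C_b^\kappa$ is invertible, so (T2) follows from (F4).

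An object $x$ passes all the colimit tests if and only if the endofunctor $L_x$ preserves $\kappa$-small colimits. It already preserves $\kappa$-filtered colimits, so this means that it preserves all colimits. Equivalently, $D_x$ is closed under colimits in $C_x$, that is, the right adjoint preserves colimits.

Now apply Proposition 7 with $\mathcal B=\mathcal P$. ∎

## 6. Proof of Theorem C

Put $\kappa=\aleph_1$, $\theta=(2^{<\lambda})^{\aleph_0}$ and $\mu=\theta^+$. Then $\mu>\kappa$. Also $\operatorname{ecf}(\mu)\ge\kappa$, because $\theta^{\aleph_0}=\theta$.

### Definitions

Let $\mathrm{Prof}_\lambda$ be the site of profinite sets with fewer than $\lambda$ clopen subsets. Its covers are the finite jointly surjective families. For presentable $E$, let $\mathrm{Cond}(E)\simeq\mathrm{Cond}(\mathrm{Ani})\otimes E$ be the category of $E$-valued hypersheaves, where $\mathrm{Ani}$ is the category of spaces.

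Put $W=\mathrm{Cond}(D(\mathbb Z))$. Its standard $t$-structure has connective part $W_{\ge0}=\mathrm{Cond}(D(\mathbb Z)_{\ge0})$.

Let $\mathrm{Ring}$ denote animated commutative rings. A condensed ring $R\in\mathrm{Cond}(\mathrm{Ring})$ has an underlying commutative algebra in $W_{\geq 0}$. Its derived category is $D(R)=\mathrm{Mod}_R(W)$, with connective part $\mathrm{Mod}_R(W_{\ge0})$. Restriction of scalars preserves limits, colimits and truncations.

A *pre-analytic ring* $A$ is a condensed ring $A^\triangleright$ with a full subcategory $D(A)\subseteq D(A^\triangleright)$ such that:

- **(i)** $D(A)$ is closed under limits and colimits, so that (F6) gives a localization $L_A$ onto it;
- **(ii)** $\underline{\mathrm{Hom}}(M,N)\in D(A)$ for all $M\in D(A^\triangleright)$ and $N\in D(A)$;
- **(iii)** $L_A$ preserves connective objects.

It is *analytic* if $A^\triangleright\in D(A)$. The space $\mathrm{Map}(A,B)$ is the union of the components of $\mathrm{Map}(A^\triangleright,B^\triangleright)$ for which restriction of scalars carries $D(B)$ into $D(A)$.

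**Lemma 8.**

1. *$W$ is a $\mu$-compact object of $\mathrm{CAlg}(\mathrm{Pr}_\kappa)$.*
2. *For $W'=W$ or $W_{\ge0}$, the functor $R\mapsto\mathrm{Mod}_R(W')$ from $\mathrm{Cond}(\mathrm{Ring})$ to $\mathrm{CAlg}(\mathrm{Pr}_\kappa)_{W'/}$ lies in $\mathrm{Pr}_\kappa$.*

*Proof.* (1) The category of presheaves on a $\mu$-small category $I$ corepresents $E\mapsto\mathrm{Map}(I,E^\kappa)$ on $\mathrm{Pr}_\kappa$. So it is $\mu$-compact by (F4).

By Stone duality, a skeleton of $\mathrm{Prof}_\lambda$ has at most $2^{<\lambda}$ objects and arrows. It therefore has at most $\theta$ hypercovers. The category $\mathrm{Cond}(\mathrm{Ani})$ is obtained from presheaves by inverting one arrow for each finite disjoint union and one for each hypercover [SAG, A.5.7.2]. These are arrows between $\kappa$-compact presheaves.

Similarly, $D(\mathbb Z)$ is obtained from presheaves on the countable category of perfect complexes. One inverts countably many arrows between compact presheaves, expressing preservation of finite limits.

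By (F5), both categories are $\mu$-compact in $\mathrm{Pr}_\kappa$. So is their tensor product $W$, by (F4) and (F1). Both factors lie in $\mathrm{CAlg}(\mathrm{Pr}_\kappa)$, because their representable generators include the unit and are closed under the monoidal product. Now apply Lemma 5.

(2) Let $E$ be $D(\mathbb Z)$ or $D(\mathbb Z)_{\ge0}$, so that $W'=\mathrm{Cond}(E)$. The underlying-algebra functor $\mathrm{Ring}\to\mathrm{CAlg}(E)$ preserves colimits [SAG, 25.1.2.2]. It sends the compact generator $\mathbb Z[t]$ to an algebra with underlying object $\bigoplus_{\mathbb N}\mathbb Z$. This algebra is $\kappa$-compact by Lemma 5, so the functor lies in $\mathrm{Pr}_\kappa$ by (F1).

Tensoring with $\mathrm{Cond}(\mathrm{Ani})$ shows that $\mathrm{Cond}(\mathrm{Ring})\to\mathrm{Cond}(\mathrm{CAlg}(E))\simeq\mathrm{CAlg}(W')$ lies in $\mathrm{Pr}_\kappa$. Compose it with the functor of (F7). ∎

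We also need a standard reformulation of (iii).

**Lemma 9.** *Given (i), condition (iii) holds if and only if $D(A)$ is stable under $\tau_{\ge0}$.*

*Proof.* Assume (iii), and let $M\in D(A)$. The map $\tau_{\ge0}M\to M$ extends to $L_A\tau_{\ge0}M$. This object is connective, so the extension factors through $\tau_{\ge0}M$. Thus $\tau_{\ge0}M$ is a retract of $L_A\tau_{\ge0}M$, and it lies in $D(A)$.

Conversely, assume stability under $\tau_{\ge0}$, and let $X$ be connective. Then $N=\tau_{<0}L_AX$ lies in $D(A)$. Hence
$$\mathrm{Map}(N,N)\simeq\mathrm{Map}(L_AX,N)\simeq\mathrm{Map}(X,N)\simeq *,$$
so $N=0$. ∎

We now prove Theorem C in four steps. By Lemma 8, §§4–5 apply with
$$\mathcal B=\mathrm{Cond}(\mathrm{Ring}),\qquad\mathcal P=\mathrm{CAlg}(\mathrm{Pr}_\kappa)_{W/},\qquad C_R=D(R).$$
Here $f_!$ is extension of scalars.

### Step 1. Pre-analytic rings form a full subcategory of $\mathcal L$

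By the tensor–Hom adjunction, (ii) says that the arrows inverted by $L_A$ are stable under tensoring with any object. So, by Lemma 2 and (F5), the pairs satisfying (i) and (ii) are exactly the pairs $(b_x,D_x)$ with $x\in\mathcal L$ and $D_x$ closed under colimits.

By Lemma 2 and adjunction, the condition $f_!S_x\subseteq S_y$ in $(*)$ says that restriction along $f$ carries $D_y$ into $D_x$. So the morphisms agree as well.

There is no further coherence to check. Both functors to $\mathcal B$ are inclusions of components on mapping spaces, and such a functor is the pullback of the functor it induces on homotopy categories.

### Step 2. $\mathrm{PAnRing}_\lambda$ is $\mu$-accessible

Define the *connectivity test* by $I=*$ and $U_R=D(R)_{\ge0}$. This subcategory is generated under colimits by the free modules $R[T]$ with $T\in\mathrm{Prof}_\lambda$, which are $\kappa$-compact. Condition (T1) is clear.

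For (T2), let $R=\operatorname{colim}R_i$ be a $\kappa$-filtered colimit, and suppose $X\in D(R_i)^\kappa$ becomes connective over $R$. Apply Lemma 8(2) and (F4), first for $W_{\ge0}$ and then for $W$. The first application shows that, over $R$, the module $X$ is equivalent to the base change of a connective $\kappa$-compact module from some stage. The second shows that the two modules are already equivalent at a later stage. This proves (T2).

By Step 1, $\mathrm{PAnRing}_\lambda$ consists of the objects of $\mathcal L$ that pass the colimit tests and the connectivity test. So it is $\mu$-accessible by Proposition 7.

### Step 3. $\mathrm{PAnRing}_\lambda$ is closed under colimits in $\mathcal L$

This step recovers the usual description of colimits (compare [RC, §4.1]). Let $x$ be the colimit in $\mathcal L$ of pre-analytic rings $A_i$. Put $S_i=S_{L_{A_i}}$, and let $f_i\colon A_i^\triangleright\to R=\operatorname{colim}A_i^\triangleright$ be the structure maps.

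By Proposition 4 and (F5), $D_x$ consists of the modules that are local for all the sets $f_{i!}S_i\otimes D(R)^\kappa$. For each $i$, the objects $f_{i!}X$ with $X\in D(A_i^\triangleright)^\kappa$ generate $D(R)$ under colimits, and $S_i\otimes X\subseteq S_i$. So it suffices to be local for the sets $f_{i!}S_i$. By Lemma 2,
$$D_x=\{M\in D(R): M|_{A_i^\triangleright}\in D(A_i)\text{ for all }i\}. \tag{$**$}$$

Restriction of scalars preserves limits, colimits and truncations. Each $D(A_i)$ is closed under these operations, by Lemma 9, and hence so is $D_x$. By Lemma 9 again, $x$ is a pre-analytic ring.

Thus $\mathrm{PAnRing}_\lambda$ is cocomplete. By Step 2, it is $\mu$-presentable.

### Step 4. Analytic rings

By (F6), it suffices to show that $\mathrm{AnRing}_\lambda$ is closed under filtered colimits and limits in $\mathrm{PAnRing}_\lambda$.

Let $A=\operatorname{colim}A_i$ be a filtered colimit of analytic rings. As an $A_i^\triangleright$-module, $A^\triangleright=\operatorname{colim}_{i\to j}A_j^\triangleright$. Each term lies in $D(A_i)$, so the colimit does too. By $(**)$, $A^\triangleright\in D(A)$.

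Let $A=\lim A_i$ be a limit of analytic rings. The functor $A\mapsto A^\triangleright$ has the left adjoint $R\mapsto(R,D(R))$, so $A^\triangleright=\lim A_i^\triangleright$ in condensed rings. Limits of condensed rings are computed in $W_{\ge0}$. Therefore
$$A^\triangleright\simeq\tau_{\ge0}\lim_i A_i^\triangleright\quad\text{in }D(A^\triangleright).$$
Each $A_i^\triangleright$ lies in $D(A)$, because $A\to A_i$ is a morphism and $A_i$ is analytic. By (i) and Lemma 9, $A^\triangleright\in D(A)$.

This completes the proof of **Theorem C**. ∎
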